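\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet non-improvable numbers: a short proof]
{A short proof of the zero-infinity law for Dirichlet non-improvable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bos, Hussain and Simmons found a series that decides whether the set of
$\psi$-Dirichlet non-improvable numbers has zero or infinite Hausdorff
$f$-measure. We give a short, self-contained proof of their theorem. If the
measure is finite, Baire's theorem yields a compact set of positive length whose
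gaps have a finite $f$-sum, and that sum is shown to dominate the series. No
Cantor construction, mass distribution or transference principle is needed. We
also obtain an explicit criterion for $f(x)=xe^{(\log(1/x))^\beta}$,
$0<\beta<1$.
\end{abstract}

\maketitle

\section{Introduction}

Uniform Diophantine approximation asks how much room for improvement there is in
the following classical statement.

\begin{thm}[Dirichlet, 1842]\label{Dir}
For every real $x$ and every $t>1$, some reduced fraction $p/q$ with
$1\le q<t$ satisfies $|qx-p|\le 1/t$.
\end{thm}

Replace $1/t$ by a positive non-increasing function $\psi(t)$, with
$t\psi(t)<1$ for large $t$. Write $D(\psi)$ for the set of $x\in[0,1)$ such that
\begin{equation}\label{system}
|qx-p|<\psi(t),\qquad |q|<t
\end{equation}
is solvable in integers $(p,q)\ne(0,0)$ for every sufficiently large $t$. The
elements of $D^c(\psi)=[0,1)\setminus D(\psi)$ are the \emph{$\psi$-Dirichlet
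non-improvable} numbers. The size of this set is governed by
\[
\Psi(t)=\frac{t\psi(t)}{1-t\psi(t)}.
\]

\noindent{\bf Notation.} A \emph{dimension function} is a continuous increasing
function $f:\R_+\to\R_+$ that tends to $0$ at $0$, and $\HH^f$ is the associated
Hausdorff measure. The Lebesgue measure of $E$ is $|E|$. The relation
$A\lesssim B$ means $A\le cB$ with $c$ independent of the running indices, and
$A\asymp B$ means $A\lesssim B\lesssim A$.

\medskip

For non-decreasing $\Psi$, Kleinbock and Wadleigh \cite{KW} proved that
$D^c(\psi)$ is null or of full measure according as
$\sum_q\log\Psi(q)/(q\Psi(q))$ converges or diverges. Hussain, Kleinbock,
Wadleigh and Wang \cite{HKWW} determined $\HH^f(D^c(\psi))$ for essentially
sub-linear $f$, such as $x^s$ with $0<s<1$. For these $f$ the lower bound follows
from Jarn\'ik's theorem, which is no longer enough when $f$ is close to linear.
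Bos, Hussain and Simmons \cite{BHS} treated all dimension functions for which
\begin{equation}\label{f1}
f(x)/x\to\infty\quad\text{as }x\to0
\end{equation}
and, for some $C\ge1$,
\begin{equation}\label{f2}
\frac{f(y)}{y}\le C\,\frac{f(x)}{x}\quad\text{for all sufficiently small }0<x\le y.
\end{equation}
The purpose of this paper is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.5]{BHS}}]\label{main}
Let $\psi$ be positive and non-increasing, with $t\psi(t)<1$ and $\Psi(t)$
non-decreasing for large $t$. If the dimension function $f$ obeys \eqref{f1} and
\eqref{f2}, then $\HH^f(D^c(\psi))$ is $0$ or $\infty$ according as
\begin{equation}\label{series}
\sum_{k}\ \sum_{j<\log_2\Psi(2^k)}
2^{2k+j}f\left(\frac{2^{-(2k+j)}}{\Psi(2^{k+j})}\right)
\end{equation}
converges or diverges.
\end{thm}

In \eqref{series}, $k$ runs over the large integers, $j\ge0$, and the term $j=0$
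is always included. The last convention matters only if $\Psi\le1$, in which
case the series is regarded as divergent in \cite[\S3.1]{BHS} as well. The
monotonicity of $\Psi$ is not repeated in the wording of \cite[Theorem 1.5]{BHS}.
It is a hypothesis of the form proved there, \cite[Theorem 2.4]{BHS}, and the
statement is false without it (Remark \ref{mono}).

The difficulty lies in the divergence case. In \cite{BHS}, a family of
probability measures is built from the Gauss iterated function system and
estimated on all balls. These measures are then fed into a criterion of Hussain
and Simmons \cite{HS}, which is itself proved by a Cantor construction and the
mass distribution principle. Other general criteria for limsup sets, based on
Hausdorff content, are given in \cite{EB,He}. We use none of these. Instead we
compare \eqref{series} directly with the gaps of a single compact set. The tools
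are Theorem \ref{Dir}, Baire's theorem, the Lebesgue density theorem and the
basic properties of convergents.

Several ingredients are borrowed. Lemma \ref{farey} is a geometric form of an
observation in \cite{DS,KW}. The covering in the convergence case is that of
\cite{BHS}, with pairs of denominators counted as in \cite{HKWW}. Step 1 of the
divergence case adapts the standard proof that the rationals are ubiquitous; see
\cite{BDV}. Applying Baire's theorem inside a compact set is a familiar way to
test whether it meets a limsup set, as in \cite{KPX}, and summability conditions
on gaps go back to Beurling and Carleson; see \cite{Car}.

\subsection{A consequence of the proof}
The argument gives a second form of the series. This lets us treat a family of
dimension functions for which \cite{BHS} left an explicit criterion open.

\begin{cor}\label{cor}
Let $\psi$ be as in Theorem \ref{main}, with $\Psi(t)\to\infty$. Let $0<\beta<1$
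and $f(x)=xe^{(\log(1/x))^\beta}$ for small $x$. Then $\HH^f(D^c(\psi))$ is $0$
or $\infty$ according as
\[
\sum_q q\,\min\big\{\log\Psi(q),(\log q)^{1-\beta}\big\}\,
f\left(\frac1{q^2\Psi(q)}\right)
\]
converges or diverges.
\end{cor}

\section{Farey pairs and Dirichlet improvability}

Fix $k_0\ge1$ such that the hypotheses on $\psi$ hold for $t\ge2^{k_0}$, and put
\[
\Phi(t)=1+\Psi(t)=\frac1{1-t\psi(t)}.
\]
By a \emph{Farey pair} we mean two fractions $r=p/q$ and $r'=p'/q'$ in $[0,1]$
with $|p'q-pq'|=1$ and $2^{k_0}\le q<q'$. Their distance is $1/(qq')$. Let
$J(r,r')$ be the open interval that starts at $r'$, extends towards $r$, and has
length
\[
|J(r,r')|=\frac1{qq'\Phi(q')}.
\]

\begin{lem}\label{farey}
\begin{enumerate}
\item[(i)] If $x\in J(r,r')$ for infinitely many Farey pairs, then
$x\in D^c(\psi)$.
\item[(ii)] If $x\in D^c(\psi)$, then $x\in\overline{J(r,r')}$ for Farey pairs
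with $q$ arbitrarily large.
\end{enumerate}
\end{lem}

\begin{proof}
For $x$ between $r$ and $r'$ we have $|qx-p|=1/q'-q|x-r'|$, that is,
\begin{equation}\label{identity}
|qx-p|-\psi(q')=q\big(|J(r,r')|-|x-r'|\big).
\end{equation}

(i) Let $x\in J(r,r')$. A non-zero integer vector $(u,v)$ can be written as
$a(p,q)+b(p',q')$ with integers $a,b$. If $|v|<q'$, then $a\ne0$ and $ab\le0$.
Since $qx-p$ and $q'x-p'$ have opposite signs, $|vx-u|\ge|qx-p|$, and this
exceeds $\psi(q')$ by \eqref{identity}. So \eqref{system} has no solution for
$t=q'$.

(ii) Rationals belong to $D(\psi)$, so $x$ is irrational. Take a large $t$ for
which \eqref{system} has no solution, and consecutive convergents $p/q$, $p'/q'$
of $x$ with $q<t\le q'$. They form a Farey pair with $x$ between them
\cite[Chapter I]{Khi}, and $q\to\infty$ with $t$. Now
$|qx-p|\ge\psi(t)\ge\psi(q')$, and \eqref{identity} applies.
\end{proof}

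\subsection{Hausdorff measure and the series}
Recall that $\HH^f(E)$ is the limit as $\delta\to0$ of the infimum of
$\sum_i f(|B_i|)$ over countable covers of $E$ by intervals of length at most
$\delta$. As $f$ is continuous, the intervals may be taken open. After enlarging
$C$, we may assume that \eqref{f2} holds for $0<x\le y\le1$. For $k\ge k_0$ and
$j\ge0$ set
\[
\rho_{k,j}=\frac1{2^{2k+j}\Phi(2^{k+j})},\qquad T_{k,j}=2^{2k+j}f(\rho_{k,j}).
\]
We have $\Phi\asymp\Psi$ on $[2^{k_0},\infty)$, so by \eqref{f2} the term of
\eqref{series} with indices $k,j$ is comparable to $T_{k,j}$. These indices
satisfy $2^j\le\Phi(2^k)\le\Phi(2^{k+j})$. Hence Theorem \ref{main} follows from
the next statement.

\begin{thm}\label{two}
Let $\psi$ and $f$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] If \eqref{series} converges, then $\HH^f(D^c(\psi))=0$.
\item[(b)] If $\HH^f(D^c(\psi))<\infty$, then for some $k_1\ge k_0$,
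\begin{equation}\label{long}
\sum_{k\ge k_1}\ \sum_{j\ge0:\ 2^j\le\Phi(2^{k+j})}T_{k,j}<\infty.
\end{equation}
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{two}}

\subsection{The convergence case}
Say that a Farey pair has \emph{type} $(k,j)$ if $2^k\le q<2^{k+1}$ and
$2^{k+j}\le q'<2^{k+j+1}$. A pair is determined by $q$, $q'$ and the sign of
$p'q-pq'$. So there are at most $2\cdot2^{2k+j}$ pairs of type $(k,j)$, and each
has $|J(r,r')|\le\rho_{k,j}$.

Fix $k$. If $j$ occurs in the $k$th inner sum of \eqref{series}, cover the
intervals $\overline{J(r,r')}$ of type $(k,j)$ by themselves. Their $f$-sum is at
most $2T_{k,j}$. For all other $j$ we have $\Phi(2^k)\le2^{j+1}$, so
$\overline{J(r,r')}$ lies within $1/(qq')\le2\rho_{k,0}$ of $r$. There are at
most $4^{k+1}$ choices of $r$, so all these intervals together have a cover with
$f$-sum $\lesssim T_{k,0}$.

By Lemma \ref{farey}(ii), the covers with $k\ge N$ together cover $D^c(\psi)$.
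As $N\to\infty$ their mesh tends to $0$, and their $f$-sum is at most a constant
times a tail of \eqref{series}. This proves (a).\qed

\subsection{The divergence case}

\subsubsection{A criterion in terms of gaps}
A \emph{gap} of a compact set $K\subset\R$ is a bounded component of
$\R\setminus K$.

\begin{lem}\label{gaps}
Let $f$ obey \eqref{f1} and \eqref{f2}, and let $J_1,J_2,\dots\subset\R$ be open
sets with $\HH^f(\limsup J_n)<\infty$. Then there is a compact set
$K\subset[0,1]\setminus\Q$ with $|K|>0$ that meets only finitely many $J_n$ and
whose gaps $V$ satisfy $\sum_V f(|V|)<\infty$.
\end{lem}

\begin{proof}
The set $\Q\cup\limsup J_n$ has finite $\HH^f$-measure, so it has arbitrarily
fine covers by open intervals $B_i$ with $\sum f(|B_i|)$ bounded. By \eqref{f1}
we can fix one with $\sum|B_i|<1$. Then $F=[0,1]\setminus\bigcup B_i$ is compact
and $|F|>0$. Let $S\subset F$ be the support of Lebesgue measure restricted to
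$F$, so that $|F\setminus S|=0$.

The closed sets $S\setminus\bigcup_{n\ge N}J_n$, $N\ge1$, cover $S$. By Baire's
theorem, one of them contains $K=S\cap I$ for some non-degenerate closed interval
$I$ centred at a point of $S$. By the definition of the support, $|K|>0$.

A gap $V$ of $K$ misses $S$, so the $B_i$ cover almost all of it. Its endpoints
lie in $F$, so every $B_i$ that meets $V$ is contained in $V$. Hence, by
\eqref{f2},
\[
f(|V|)\le\frac{f(|V|)}{|V|}\sum_{B_i\subset V}|B_i|
\le C\sum_{B_i\subset V}f(|B_i|).
\]
Summing over the disjoint gaps completes the proof.
\end{proof}

\subsubsection{Proof of the divergence case}
Suppose that $\HH^f(D^c(\psi))<\infty$. By Lemma \ref{farey}(i), Lemma \ref{gaps}
applies to the intervals $J(r,r')$. Fix the resulting set $K$; implied constants
may depend on it.

For a reduced fraction $r=p/q\in(0,1)$, list the solutions of $p_aq-pq_a=1$ with
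$q_a>q$ as $(p_a,q_a)=(p_0+ap,\,q_0+aq)$, $a\ge0$, where $q<q_0\le2q$. The
fractions $r_a=p_a/q_a$ decrease to $r$, and
\begin{equation}\label{neigh}
r_0<r+q^{-2},\qquad r_a-r_{a+1}=\frac1{q_aq_{a+1}},\qquad q_a\le(a+2)q.
\end{equation}
Call $r$ \emph{good} if $K$ meets both $(r-q^{-2},r)$ and $(r_1,r_0)$. In that
case each $r_a$ with $a\ge1$, being rational, lies in a gap
$V_a\subset(r-q^{-2},r_0)$ of $K$. Let $w(r)$ be the sum of $f(|V|)$ over the
\emph{distinct} gaps $V$ among $V_1,V_2,\dots$.

\medskip
\noindent\emph{Step 1: there are many good fractions.}
Let $x\in K$ be a density point of $K$. For each integer $Q>1$, Theorem \ref{Dir}
gives $r=p/q$ with $q<Q$ and $|x-r|\le1/(qQ)\le q^{-2}$. As $x$ is irrational,
$q\to\infty$ with $Q$. The two intervals in the definition of goodness lie within
$2q^{-2}$ of $x$ and have length at least $q^{-2}/6$. So $r$ is good for all
large $Q$. By the density theorem and Fatou's lemma,
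\[
\liminf_{Q\to\infty}\ \sum_{p/q\text{ good},\ q\le Q}\frac2{qQ}\ \ge\ |K|.
\]
Put $\varepsilon=|K|/4$. The terms with $q\le\varepsilon Q$ total at most
$2\varepsilon$, and each other term is at most $2/(\varepsilon Q^2)$. Taking
$Q=2^{k-2}$, we find $k_1\ge k_0$ such that the sets
\[
\G_k=\{p/q\text{ good}:\ \varepsilon2^{k-2}<q\le2^{k-2}\}
\]
satisfy $\#\G_k\gtrsim4^k$ for $k\ge k_1$. We enlarge $k_1$ so that, for all $r$
in these sets and all $a$, the pair $(r,r_a)$ is a Farey pair and $J(r,r_a)$
misses $K$.

\medskip
\noindent\emph{Step 2: each gap is counted at most twice.}
Suppose that the gap $V$ contributes to $w(r)$. If $r\in V$, then $r$ is the
unique fraction of least denominator in $V$, because
$V\subset(r-q^{-2},r+q^{-2})$.

If $r\notin V$, take the least $a\ge1$ with $r_a\in V$. Then
$V\subset(r,r_{a-1})$. Every fraction $u/v$ in this interval has
\[
v=q\,(p_{a-1}v-q_{a-1}u)+q_{a-1}\,(qu-pv)\ge q+q_{a-1}=q_a,
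\]
with equality only for $r_a$. So $V$ determines $r_a$. In turn $r_a$ determines
$r$, since $p_aq-pq_a=1$ and $0<q<q_a$.

Thus each of the two cases occurs for at most one $r$. A fraction belongs to
boundedly many $\G_k$, so
\begin{equation}\label{total}
\sum_{k\ge k_1}\sum_{r\in\G_k}w(r)\lesssim\sum_V f(|V|)<\infty.
\end{equation}

\medskip
\noindent\emph{Step 3: a lower bound for $w(r)$.}
Let $r\in\G_k$ with $k\ge k_1$, and let $2^j\le a<2^{j+1}$. By \eqref{neigh},
$q_a<q_{a+1}\le2^{k+j}$. The gap $V_a$ contains $J(r,r_a)$, and if $V_a=V_{a+1}$
it also contains $[r_{a+1},r_a]$. Therefore
\[
|V_a|\ge\rho_{k,j},\qquad\text{and}\qquad
|V_a|\ge4^{-k-j}\ \text{ if }V_a=V_{a+1}.
\]
As $(r_a)$ is monotone, the gaps $V_1,V_2,\dots$ are distinct until two
consecutive ones coincide. If this never happens, then
$w(r)\ge\sum_{j\ge0}2^jf(\rho_{k,j})$. Otherwise let $b$ be least with
$V_b=V_{b+1}$, and let $2^i\le b<2^{i+1}$. Then
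\[
w(r)\ge\sum_{j<i}2^jf(\rho_{k,j})+f(4^{-k-i})
\ge\sum_{j<i}2^jf(\rho_{k,j})+\frac12\sum_{j\ge i}2^{-j}f(4^{-k-j}).
\]
In both cases
\[
2\cdot4^kw(r)\ge\sum_{j\ge0}M_{k,j},\qquad\text{where}\quad
M_{k,j}=\min\big\{T_{k,j},\ 2^{2k-j}f(4^{-k-j})\big\}.
\]
Since $\#\G_k\gtrsim4^k$, it follows from \eqref{total} that
$\sum_{k\ge k_1}\sum_{j\ge0}M_{k,j}<\infty$.

\medskip
\noindent\emph{Step 4: removing the minimum.}
Let $(k,j)$ occur in \eqref{long}. Put $m=k+j$, $i=\lfloor j/3\rfloor$ and
$l=m-i\ge k_1$. Then
\[
\rho_{l,i}=\frac{2^i}{4^m\Phi(2^m)}\ \le\
\rho_{k,j}=\frac{2^j}{4^m\Phi(2^m)}\ \le\ 4^{-m}.
\]
The first inequality and \eqref{f2} give
$T_{k,j}=2^{2m-j}f(\rho_{k,j})\le C2^{2m-i}f(\rho_{l,i})=CT_{l,i}$. The second
gives
\[
T_{k,j}\le2^{2m-3i}f(4^{-m})=2^{2l-i}f(4^{-l-i}).
\]
So $T_{k,j}\le CM_{l,i}$. The map $(k,j)\mapsto(l,i)$ is at most three-to-one,
and \eqref{long} follows from Step 3. This proves (b), and with it Theorem
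\ref{main}.\qed

\begin{rem}
The minimum in Step 3 reflects real clustering. About $2^j$ intervals of type
$(k,j)$ lie in a single interval $B$ of length about $2^{-2k-j}$ next to $r$. In
particular, the bound $\lesssim2^{2k+j}|B|$ for the number of such intervals in
$B$, which appears in the proof of \cite[Theorem 3.2]{BHS}, is not uniform in
$j$. Step 4 shows that the clustering does not affect the criterion.
\end{rem}

\begin{rem}\label{mono}
Theorem \ref{main} fails if the monotonicity of $\Psi$ is dropped. Let
$\psi(t)=2^{-k}(1-2^{-k})$ for $2^{k-1}<t\le2^k$, $k\ge1$. This function is
non-increasing, $t\psi(t)<1$, and $\Psi(2^k)=2^k-1$. So \eqref{series} converges
for $f(x)=x^{9/10}$. But for $t=2^{k-1}+1$ with $k\ge2$, the set of $x\in[0,1)$
for which \eqref{system} is solvable has measure at most
$2^{1-k}\sum_{q\le2^{k-1}}\varphi(q)/q\le3/4$, where $\varphi$ is Euler's
function. Hence $|D^c(\psi)|\ge1/4$ and $\HH^f(D^c(\psi))=\infty$.
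\end{rem}

\section{Proof of the corollary}

By Theorem \ref{two}, the measure is $0$ if \eqref{long} holds for some $k_1$,
and is $\infty$ otherwise. Group the terms of \eqref{long} by $m=k+j$. With
$L_m=\log\Phi(2^m)$ and $\lambda_m=m\log4+L_m$, they are
\[
T_{m-j,j}=\exp\big((\lambda_m-j\log2)^\beta-L_m\big),\qquad
0\le j\le\min\{m-k_1,\ L_m/\log2\}.
\]
We claim that \eqref{long} is equivalent to
\begin{equation}\label{dyadic}
\sum_m\min\{L_m,m^{1-\beta}\}\,T_{m,0}<\infty.
\end{equation}
If $L_m>m$, then $\lambda_m\le3L_m$ and $T_{m-j,j}\lesssim e^{-m/2}$, so these
$m$ contribute a finite amount to both series. If $L_m\le m$, then
$\lambda_m\asymp m$ and $j\log2\le\lambda_m/2$. The mean value theorem gives
$\lambda_m^\beta-(\lambda_m-j\log2)^\beta\asymp jm^{\beta-1}$. Comparing with
geometric series, we get
$\sum_jT_{m-j,j}\asymp\min\{L_m,m^{1-\beta}\}\,T_{m,0}$ for large $m$. This proves
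the claim.

Write the series in Corollary \ref{cor} as $\sum_q q\,h(q)$. The function $h$ is
eventually non-increasing, because $\log\Psi(q)/\sqrt{\Psi(q)}$ and
$(\log q)^{1-\beta}/q$ are, and $f(x)/\sqrt x$ increases near $0$. By
condensation, $\sum_q q\,h(q)$ converges exactly when $\sum_m4^mh(2^m)$ does. As
$\Phi\asymp\Psi$, this is condition \eqref{dyadic}.\qed

\end{document}
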